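\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem*{osc}{Open set condition (OSC)}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\XQ}{\mathcal{X}_{Q}(\Rn)}
\newcommand{\XB}{\mathcal{X}_{B}(\Rn)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Directed porosity and weak convergence]
{Short proofs of directed porosity for conformal limit sets and of weak
convergence for singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Chousionis on directed
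porosity. The first says that a purely unrectifiable limit set of a finite
conformal iterated function system (CIFS) is porous in every direction. We
reduce it to the fact that a disc is not a finite union of nowhere dense
sets. The second says that truncated singular integrals converge weakly on
step functions when the support of the measure is directed porous. We derive
it from one pointwise inequality and Tonelli's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A set $E\subset\Rn$ is porous if every ball centered on $E$ contains a ball of
comparable radius which avoids $E$. Directed porosity also prescribes where
the center of the smaller ball lies. We write $B(x,r)$ for closed balls,
$d(\cdot)$ for diameter, and $G(n,m)$, $0<m<n$, for the space of
$m$-dimensional linear subspaces of $\Rn$.

\begin{df}
Let $V\in G(n,m)$. A set $E\subset\Rn$ is \emph{$V$-directed porous}, with
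constant $c>0$, if for all $x\in E$ and $r>0$ some $y\in x+V$ satisfies
\[
B(y,cr)\subset B(x,r)\setminus E.
\]
\end{df}

Urba\'nski \cite{U} showed that the limit set of a finite CIFS is porous when
its Hausdorff dimension is less than $n$. Chousionis
\cite[Theorem 1.2]{C} obtained the following directed version. A set is
\emph{$m$-purely unrectifiable} if it meets every $m$-dimensional
$C^1$-submanifold in a set of zero Hausdorff measure $\Hh^m$.

\begin{thm}\label{por}
An $m$-purely unrectifiable limit set of a finite CIFS in $\Rn$, $n\geq2$, is
$V$-directed porous for every $V\in G(n,m)$.
\end{thm}

In Section 2 we prove this under the weaker hypothesis of
\cite[Theorem 2.1]{C}, with a constant independent of $V$.

The second theorem concerns singular integrals. Let $\mu$ be a finite Radon
measure on $\Rn$, $n\geq2$, such that
\begin{equation}\label{growth}
\mu(B(x,r))\leq C_\mu r^{n-1}\quad\text{for }x\in\spt\mu,\ r>0.
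\end{equation}
Let $K:\Rn\setminus\{0\}\to\R$ be a kernel such that $K(x-y)$ is
$\mu\times\mu$-measurable and
\begin{equation}\label{kernel}
K(-x)=-K(x),\qquad |K(x)|\leq C_K|x|^{1-n}.
\end{equation}
The associated truncated operators are
\[
T_\varepsilon(f)(x)=\int_{|x-y|>\varepsilon}K(x-y)f(y)\,d\mu y,
\qquad\varepsilon>0.
\]
They \emph{converge weakly} in a subspace of $L^2(\mu)$ if
$\int T_\varepsilon(f)g\,d\mu$ has a finite limit as $\varepsilon\to0$ for
all $f,g$ in that subspace. Mattila and Verdera \cite{MV} proved weak
convergence in $L^2(\mu)$ for $L^2(\mu)$-bounded singular integrals. By
\cite[Theorem 1.4]{C}, directed porosity can replace boundedness on two dense
subspaces. These are the span $\XQ$ of the characteristic functions of cubes
$\prod_{i=1}^n[a^i,a^i+r)$, and the span $\XB$ of the characteristic
functions of balls.

\begin{thm}\label{weak}
Assume \eqref{growth} and \eqref{kernel}, and let $V^i=\{x\in\Rn:x^i=0\}$.
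\begin{enumerate}
\item[(i)] If $\spt\mu$ is $V^i$-directed porous for $i=1,\dots,n$, then the
$T_\varepsilon$ converge weakly in $\XQ$.
\item[(ii)] If $\spt\mu$ is $V$-directed porous for every $V\in G(n,n-1)$,
then they converge weakly in $\XQ+\XB$, and in particular in $\XB$.
\end{enumerate}
\end{thm}

This is proved in Section 3. Together the two theorems give
\cite[Corollary 1.5]{C}.

\begin{cor}\label{both}
Let $E\subset\Rn$ be an $(n-1)$-purely unrectifiable limit set of a finite
CIFS such that $\mu=\Hh^{n-1}\lfloor E$ is a Radon measure. If $K$ satisfies
\eqref{kernel}, then the $T_\varepsilon$ converge weakly in $\XQ+\XB$.
\end{cor}

We know of no proofs of these theorems in full generality other than those of
\cite{C}. Chousionis and Urba\'nski \cite{CU2} obtain porosity along lines for
graph directed systems, under separation or other geometric hypotheses. Weak
convergence without porosity is proved in \cite{CM} for a class of smooth
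kernels, and in \cite{CU1} for balls with suitably selected radii. The next
two remarks say what is simplified here and which ideas are borrowed.

\begin{rem}
The proof of Theorem \ref{por} in \cite{C} first finds, by a blow-up, a
quantitative hole in a single piece of the limit set, inside an arbitrary
prescribed ball. This lemma is then iterated over neighbouring pieces, with
nested holes and recursively defined constants. We magnify all the pieces at
once, so that neither the lemma nor the iteration is needed.

The use of the Arzel\`a--Ascoli theorem on rescaled conformal maps comes from
\cite{C} and, before that, from K\"aenm\"aki \cite{K}. Describing a limit of
magnifications by finitely many copies of the set is a familiar device in the
study of microsets; see \cite{F} and \cite{KR} for that subject. Ivrii and Vu
\cite{IV} sketch a related blow-up for porosity on lines of the von Koch
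snowflake and of hyperbolic Julia sets.
\end{rem}

\begin{rem}
As in \cite{C} and \cite{CU1}, we deduce weak convergence from
\begin{equation}\label{energy}
\int_A\int_{A^c}|x-y|^{1-n}\,d\mu y\,d\mu x<\infty
\end{equation}
for cubes or balls $A$. Those papers show that $\mu(\partial A)=0$, bound the
inner integral by a logarithm using dyadic annuli, and sum over thin strips
around $\partial A$. In \cite{C} the measure of the strips is estimated by an
induction on grids. Our proof has none of these steps. We charge each pair
$(x,y)$ to a hole of size comparable to $|x-y|$ and change the order of
integration. Charging to holes is also the idea behind the well-known Carleson
packing property of porous sets; see \cite{Va} for a recent account.
\end{rem}

\section{Directed porosity of conformal limit sets}

We recall the setting, which goes back to Mauldin and Urba\'nski \cite{MU}.
Conformal maps are always injective. On a connected open set they are
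holomorphic or antiholomorphic if $n=2$, and M\"obius if $n\geq3$. Thus they
are smooth and open, their inverses are conformal, and their derivatives are
nonzero multiples of orthogonal matrices. We also use the classical fact that
a uniform limit of $L$-bi-Lipschitz conformal maps on an open set is
conformal; see \cite[Corollary 37.3]{V}.

Let $\Omega\subset\Rn$ be a bounded domain and $X\subset\Omega$ a compact set
with nonempty interior. A \emph{finite CIFS} is a finite family of conformal
maps $\varphi_i:\Omega\to\Omega$, with a common Lipschitz constant $s<1$ and
with $\varphi_i(X)\subset X$, subject to the following condition.

\begin{osc}
For some nonempty open set $U\subset X$, the images $\varphi_i(U)$ are
pairwise disjoint subsets of $U$.\footnote{As usual, $U$ is open in $\Rn$. In
\cite{C} it is called relatively open in $X$, which gives the same condition
when $X$ is the closure of its interior, as in \cite{MU}. Both there and here,
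the OSC serves only to bound the cardinality of the set $I(x,r)$ in
\eqref{stop}.}
\end{osc}

The \emph{limit set} is the unique nonempty compact set $E\subset X$ with
$E=\bigcup_i\varphi_i(E)$. For a word $w=(i_1,\dots,i_l)$ we put
$\varphi_w=\varphi_{i_1}\circ\dots\circ\varphi_{i_l}$ and
$w^-=(i_1,\dots,i_{l-1})$. The empty word corresponds to the identity.

A \emph{conformal $m$-disc} is a set $G(B\cap(a+V))$, where $B$ is an open
ball centered at $a$, $V\in G(n,m)$, and $G:B\to\Rn$ is conformal. We shall
prove the following.

\begin{thm}\label{disc}
If the limit set $E$ of a finite CIFS contains no conformal $m$-disc, then $E$
is $V$-directed porous for every $V\in G(n,m)$, with a constant independent
of $V$.
\end{thm}

A conformal $m$-disc is a smooth submanifold of positive $\Hh^m$ measure, so
this implies Theorem \ref{por}. It also implies \cite[Theorem 2.1]{C}, where
only discs coming from maps defined on all of $\Omega$ are excluded. Indeed,
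for $x\in\Omega$ and small $t>0$, the map $z\mapsto G(a+t(z-x))$ is conformal
on $\Omega$ and sends $\Omega\cap(x+V)$ into $G(B\cap(a+V))$.

We need two preliminary lemmas. The first combines the standard bounded
distortion and bounded overlap properties, see \cite{MU} and \cite{KV}. These
are quoted in \cite{C}, and we include a proof only for completeness.

\begin{lm}\label{pieces}
There are an open set $W$, $E\subset W\subset\Omega$, and constants $L,N$ with
the following property. For $x\in\Rn$ and $0<r<d(E)$ there is a set $I(x,r)$
of at most $N$ words such that
\begin{enumerate}
\item[(i)] the sets $\varphi_w(E)$, $w\in I(x,r)$, meet $B(x,r)$ and cover
$E\cap B(x,r)$;
\item[(ii)] the maps $r^{-1}\varphi_w$, $w\in I(x,r)$, are $L$-bi-Lipschitz
on $W$.
\end{enumerate}
\end{lm}

\begin{proof}
We may assume $d(E)>0$. All constants depend only on the system. Let
$W=\{z:\dist(z,X)<\rho\}$, with $\rho$ so small that
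$\overline W\subset\Omega$. Then $\varphi_i(W)\subset W$. Put
\[
\lambda_w=d(\varphi_w(E)),\qquad
q_w(a,b)=\frac{|\varphi_w(a)-\varphi_w(b)|}{|a-b|}\quad(a\neq b).
\]
Conformality and Taylor's formula give $q_i(a,b)=|\varphi_i'(a)|+O(|a-b|)$ on
$\overline W$. So $q_i$ extends to a positive continuous function on
$\overline W\times\overline W$. Since $|\varphi_i'|$ is Lipschitz on
$\overline W$, it follows that
\[
|\log q_i(a,b)-\log q_i(a',b')|\leq C\,d(\{a,b,a',b'\})\quad\text{on }W.
\]
Now $q_w(a,b)=\prod_{k=1}^l q_{i_k}(\psi_k(a),\psi_k(b))$, where
$\psi_k=\varphi_{(i_{k+1},\dots,i_l)}$ satisfies
$d(\psi_k(W))\leq s^{l-k}d(W)$. Hence $\log q_w$ oscillates by at most
$Cd(W)/(1-s)$ on $W$. As $\lambda_w/d(E)$ lies between $\inf q_w$ and
$\sup q_w$, we get
\begin{equation}\label{dist}
|\varphi_w(a)-\varphi_w(b)|\approx\lambda_w|a-b|\quad\text{for }a,b\in W.
\end{equation}

Define
\begin{equation}\label{stop}
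I(x,r)=\{w:\ \lambda_w\leq r<\lambda_{w^-},\
\varphi_w(E)\cap B(x,r)\neq\emptyset\}.
\end{equation}
Iterating $E=\bigcup_i\varphi_i(E)$ gives (i). If $w\in I(x,r)$ ends in the
letter $i$, then \eqref{dist} gives
$\lambda_w\approx\lambda_{w^-}\lambda_i\gtrsim r$. Thus $\lambda_w\approx r$,
and (ii) follows. No word of $I(x,r)$ extends another, so by the OSC the sets
$\varphi_w(U)$, $w\in I(x,r)$, are disjoint. By (i) and (ii) they lie in
$B(x,Cr)$ and each has volume $\gtrsim r^n$. This bounds their number.
\end{proof}

The second lemma restates directed porosity in terms of the distance function.
For any nonempty closed set $E\subset\Rn$ let $\delta(z)=\dist(z,E)$ and
\[
p(V)=\inf_{x\in\Rn,\ r>0}\ \max_{v\in V,\ |v|\leq1}\frac{\delta(x+rv)}{r}.
\]
Taking $x\in E$ shows that $p(V)\leq1$.

\begin{lm}\label{gauge}
The set $E$ is $V$-directed porous if and only if $p(V)>0$, and then $p(V)/4$
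is a porosity constant. If this holds for every $V\in G(n,m)$, then
$\inf_Vp(V)>0$.
\end{lm}

\begin{proof}
Suppose that $E$ is $V$-directed porous with constant $c$. Given $x$ and $r$,
let $e\in E$ be nearest to $x$, and choose $v\in V$, $|v|\leq1$, with
$\delta(e+rv)\geq cr$. Then $\delta(x)+\delta(x+rv)\geq cr$, so
$p(V)\geq c/2$. Conversely, if $p(V)>0$, some $y\in(x+V)\cap B(x,r/2)$ has
$\delta(y)\geq p(V)r/2$, and then $B(y,p(V)r/4)\subset B(x,r)\setminus E$.

Let $P_V$ be the orthogonal projection onto $V$. Since $\delta$ is
$1$-Lipschitz, replacing $v$ by $P_{V'}v$ gives
$|p(V)-p(V')|\leq\|P_V-P_{V'}\|$. The last claim follows because $G(n,m)$ is
compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
By Lemma \ref{gauge} it suffices to show that $p(V)>0$ for each $V$. If
$p(V)=0$, then for every $j\geq2$ there are $x_j\in\Rn$ and $r_j>0$ with
\begin{equation}\label{nohole}
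\delta(x_j+r_jv)<r_j/j\quad\text{for all }v\in V,\ |v|\leq1.
\end{equation}
Taking two opposite unit vectors shows that $r_j<d(E)$. List the maps
\[
r_j^{-1}(\varphi_w-x_j),\qquad w\in I(x_j,r_j),
\]
as $F_{j,1},\dots,F_{j,N}$, with repetitions if necessary. They are conformal
and $L$-bi-Lipschitz on $W$, and each sends some point of $E$ into $B(0,1)$.
By the Arzel\`a--Ascoli theorem we may pass to a subsequence along which, for
every $k$, the maps $F_{j,k}$ converge uniformly on $W$ to a conformal map
$F_k$.

Let $v\in V\cap B(0,1/2)$. By \eqref{nohole}, a point of $E$ nearest to
$x_j+r_jv$ lies in $B(x_j,r_j)$, so $v$ is within $1/j$ of
$\bigcup_kF_{j,k}(E)$. Letting $j\to\infty$ we obtain
\[
V\cap B(0,1/2)\subset F_1(E)\cup\dots\cup F_N(E),
\]
since the right side is compact. The closed sets $F_k(E)\cap V$ therefore
cannot all be nowhere dense in $V$. So $B\cap V\subset F_k(E)$ for some $k$
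and some open ball $B$ centered on $V$. Shrink $B$ so that it lies in the open
set $F_k(W)$. Then $F_k^{-1}(B\cap V)$ is a conformal $m$-disc contained in
$E$, a contradiction.
\end{proof}

\section{A criterion for weak convergence}

In this section $\mu\neq0$ is a finite Radon measure satisfying
\eqref{growth}. The functions $\delta$ and $p$ now refer to $E=\spt\mu$, which
need not be bounded. We first show that \eqref{energy} holds whenever $E$ has
holes along the boundary of $A$.

\begin{thm}\label{crit}
Let $S$ be a sphere or a finite union of affine hyperplanes. Suppose that
there are $c,r_0\in(0,1]$ such that
\begin{equation}\label{holes}
\max_{\zeta\in S\cap B(\xi,2r)}\delta(\zeta)\geq2cr
\quad\text{for all }\xi\in S,\ 0<r\leq r_0.
\end{equation}
Then \eqref{energy} holds for every bounded Borel set $A$ with
$\partial A\subset S$.
\end{thm}

\begin{proof}
Implicit constants may depend on $n$, $c$, $S$ and $C_\mu$. Let $\sigma$ be
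the restriction of $\Hh^{n-1}$ to $\{z\in S\setminus E:\dist(z,A)\leq4\}$,
which is a finite measure. Put $B_z=B(z,4\delta(z)/c)$. We claim that
\begin{equation}\label{key}
|x-y|^{1-n}\lesssim
\int\frac{\chi_{B_z}(x)\,\chi_{B_z}(y)}{\delta(z)^{2(n-1)}}\,d\sigma z
\end{equation}
whenever $x\in A\cap E$, $y\notin A$ and $r:=|x-y|\leq r_0$.

The segment $[x,y]$ contains a point $\xi\in\partial A$. Take $\zeta$ as in
\eqref{holes} and let $D=S\cap B(\zeta,cr)$. Every $z\in D$ lies within $4r$
of both $x$ and $y$. Since $x\in E$, it follows that
\[
cr\leq\delta(z)\leq4r\quad\text{and}\quad x,y\in B_z.
\]
Thus the integrand in \eqref{key} is at least $(4r)^{-2(n-1)}$ on $D$. Also
$\sigma(D)=\Hh^{n-1}(D)\gtrsim r^{n-1}$, because $\zeta\in S$ and $r\leq1$.
This proves the claim.

A ball which meets $E$ lies in a ball of twice the radius centered on $E$, so
\eqref{growth} gives $\mu(B_z)\lesssim\delta(z)^{n-1}$. By \eqref{key} and
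Tonelli's theorem, the part of \eqref{energy} where $|x-y|\leq r_0$ is at most
a constant times
\[
\int\frac{\mu(B_z)^2}{\delta(z)^{2(n-1)}}\,d\sigma z
\lesssim\sigma(\Rn)<\infty.
\]
The remaining part is at most $r_0^{1-n}\mu(\Rn)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
If $A$ is a cube, let $S$ be the union of the hyperplanes containing its
faces. In both (i) and (ii), Lemma \ref{gauge} gives \eqref{holes} with
$2c=\min_ip(V^i)>0$ and $r_0=1$.

If $A$ is a ball of radius $R$ and we are in case (ii), let $S=\partial A$. By
Lemma \ref{gauge}, $p_0=\inf\{p(V):V\in G(n,n-1)\}>0$. For $\xi\in S$ and
$0<r\leq r_0:=\min\{1,p_0R\}$, the tangent plane to $S$ at $\xi$ contains a
point $u\in B(\xi,r)$ with $\delta(u)\geq p_0r$. The point $\zeta\in S$
nearest to $u$ satisfies
\[
|\zeta-u|\leq\sqrt{R^2+r^2}-R\leq\frac{r^2}{2R}\leq\frac{p_0r}{2}.
\]
Hence \eqref{holes} holds with $c=p_0/4$.

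By Theorem \ref{crit} and the triangle inequality, every $f$ in the space
under consideration therefore satisfies
\begin{equation}\label{seminorm}
\iint\frac{|f(x)-f(y)|}{|x-y|^{n-1}}\,d\mu y\,d\mu x<\infty.
\end{equation}
Let $f,g$ be two such functions. The usual symmetrization, by antisymmetry of
$K$ and Fubini's theorem, gives
\[
\int T_\varepsilon(f)g\,d\mu=\frac12\iint_{|x-y|>\varepsilon}
K(x-y)\bigl[f(y)g(x)-f(x)g(y)\bigr]\,d\mu y\,d\mu x.
\]
The absolute value of the bracket is at most
\[
\|g\|_\infty|f(x)-f(y)|+\|f\|_\infty|g(x)-g(y)|.
\]
By \eqref{kernel} and \eqref{seminorm}, the integrand is
$\mu\times\mu$-integrable over $\{x\neq y\}$. The limit as $\varepsilon\to0$
exists by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{both}]
Let $E$ again denote the limit set. It is compact, so $\mu$ is finite. For
$r<d(E)$, Lemma \ref{pieces} gives $\mu(B(x,r))\leq N(Lr)^{n-1}\Hh^{n-1}(E)$,
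and \eqref{growth} follows. By Theorem \ref{por}, $E$ and hence its subset
$\spt\mu$ are $V$-directed porous for every $V\in G(n,n-1)$. Now apply
Theorem \ref{weak}(ii).
\end{proof}

\end{document}
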